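\documentclass[12pt,sort&compress]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{frontmatter}

\title{Osserman's Bound on Omitted Normals is Sharp\\
for Nonorientable Minimal Surfaces}
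\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Osserman, the Gauss map of a complete nonorientable minimal surface of finite total curvature in $\R^3$ omits at most one point of the projective plane. López and Martín asked whether one point can be omitted. We answer this in the affirmative by an explicit infinite family of surfaces. Their period problem is solved by partial fraction decomposition. We also show that an oriented surface whose Weierstrass differentials admit such a decomposition omits at most two normals. This proves Osserman's conjecture for surfaces of arbitrary genus with vanishing flux. Finally, an explicit torus shows that the corresponding bound of Hoffman and Osserman in $\R^4$ is sharp.
\end{abstract}

\begin{keyword}
Minimal surface, nonorientable surface, finite total curvature, Gauss map, omitted value, partial fraction decomposition.
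\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

The value distribution of the Gauss map is a classical subject of minimal surface theory. Fujimoto \cite{fujimoto88} proved that the Gauss map of a complete non-flat oriented minimal surface in $\R^3$ omits at most four points of the sphere, and this number is attained. For surfaces of finite total curvature Osserman \cite{osserman64} had obtained the bound three. Two points are omitted by the catenoid and by many other surfaces \cite{miyaoka94}, and the statement that three is impossible is known as Osserman's conjecture. It holds for genus zero \cite{osserman64}, for genus one in the presence of a non-embedded end (see \cite{kkm08}), for embedded surfaces \cite{jorge83}, and for small total curvature \cite{weitsman87,fang93}. A general proof was announced in \cite{jorge16}, but the recent articles \cite{kawakami23,matsumoto26} regard the problem as open.

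Less is known about \emph{nonorientable} surfaces. Their Gauss map assigns to each point its normal line and so takes values in $\RP^2$. The above bounds, applied to the oriented double cover, allow two omitted points in general and one in case of finite total curvature. López and Martín \cite{lopez00} constructed surfaces that attain the first bound, and asked whether the second one is attained as well \cite[Section~1, Question~3]{lopez00}. Many complete nonorientable minimal surfaces of finite total curvature are available, from Meeks' Möbius strip \cite{meeks81} and the examples in \cite{oliveira86,lopez93} to the recent approximation and interpolation theorem of Alarcón and López \cite{alarcon26}. To the best of our knowledge, none has been shown to omit a normal direction.

The tool we use comes from geometric design. Schröcker and Šír \cite{schroecker22} studied rational curves with a prescribed field of tangent directions. They found that each root of the denominator contributes a single obstruction, which they call the \emph{critical equation}, and that all solution curves are assembled from single root solutions by a partial fraction decomposition. A minimal surface is locally the real part of a complex curve whose tangent directions are prescribed by the Gauss map. In genus zero, the critical equations thus correspond to the familiar residue conditions on the Weierstrass data, as used for example in \cite{jorge83}.

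Here we apply this idea to surfaces of higher genus. We arrange that the horizontal and the vertical part of the tangent field are rational in two \emph{different} parameters. Moreover, we regard the multiplicities of the roots as unknowns. The decisive critical equation is linear in one of them and can be solved in rational numbers. This leads to our central result, Theorem~\ref{th:nonorientable}, which answers the question of López and Martín.

Two further results complement it. Theorem~\ref{th:orientable} shows that three omitted values are incompatible with a partial fraction decomposition of the Weierstrass differentials. It yields Osserman's conjecture for all surfaces with vanishing flux (Corollary~\ref{cor:flux}), but not the conjecture in full. Theorem~\ref{th:R4} shows that the bound of Hoffman and Osserman \cite{hoffman80} for surfaces in $\R^4$ is sharp, a question left open in \cite[Section~3]{kawakami09}.

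Section~\ref{sec:preliminaries} recalls the necessary background. The results are presented in Section~\ref{sec:main-results}, first for nonorientable surfaces (Section~\ref{sec:nonorientable}), then for orientable surfaces (Section~\ref{sec:orientable}) and for four-space (Section~\ref{sec:R4}). The computations behind the lemmas of that section are postponed to Section~\ref{sec:proofs}. In Section~\ref{sec:conclusion} we discuss what remains open.

\section{Preliminaries}
\label{sec:preliminaries}

We begin with the problem to be solved and then translate it into conditions on meromorphic differentials. All surfaces are connected and immersed, without branch points.

\begin{problem}[López and Martín \cite{lopez00}]
\label{pr:main}
Decide whether there exists a complete nonorientable minimal surface of finite total curvature in $\R^3$ whose Gauss map omits one point of $\RP^2$.
\end{problem}

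The following form of the Weierstrass representation is standard, see \cite{chern67} and \cite[\S\S\,8, 9]{osserman86}.

\begin{lemma}
\label{lem:weierstrass}
Let $\Mb$ be a compact Riemann surface, $E \subset \Mb$ a finite non-empty set, and $M = \Mb \setminus E$. Let $\Phi = (\Phi_1,\ldots,\Phi_n)$ be a vector of meromorphic differentials on $\Mb$ with $\sum_j \Phi_j^2 = 0$ such that
\begin{enumerate}
\item[(R)] $\Phi$ has neither zeros nor poles on $M$,
\item[(C)] $\Phi$ has a pole at every point of $E$,
\item[(P)] $\re \int_\gamma \Phi = 0$ for every closed curve $\gamma$ in $M$.
\end{enumerate}
Then $X = \re\int\Phi \colon M \to \R^n$ is a complete minimal immersion of finite total curvature. Every complete oriented minimal surface of finite total curvature arises in this way, and the poles in (C) are of order at least two.
\end{lemma}

The points of $E$ are the \emph{ends} of the surface, and the imaginary parts of the periods of $\Phi$ constitute its \emph{flux}. For a non-flat surface in $\R^3$ we write
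\begin{equation}
\label{eq:Phi}
\Phi = \Bigl(\tfrac12(1-g^2),\ \tfrac{\ii}{2}(1+g^2),\ g\Bigr)\,\omega,
\qquad \varphi \coloneqq g\omega,
\qquad \tilde\omega \coloneqq g^2\omega.
\end{equation}
The meromorphic function $g$ is the stereographic projection of the Gauss map, the values $0$ and $\infty$ being the vertical normals. The total curvature equals $-4\pi\deg g$. Condition (P) becomes
\begin{equation}
\label{eq:periods}
\re\int_\gamma \varphi = 0
\qquad\text{and}\qquad
\int_\gamma \omega = \overline{\int_\gamma \tilde\omega}.
\end{equation}
Nonorientable surfaces are described through their oriented double cover, as in \cite{meeks81}.

\begin{lemma}
\label{lem:meeks}
Assume that \eqref{eq:Phi} satisfies (R), (C), (P) and that $I$ is an antiholomorphic involution of $M$ without fixed points such that
\begin{equation}
\label{eq:I}
g \circ I = -1/\overline{g}, \qquad I^*\varphi = \overline{\varphi}.
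\end{equation}
Then $X$ induces a complete minimal immersion of the nonorientable surface $M/\langle I\rangle$ with total curvature $-2\pi\deg g$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:I} gives $I^*\Phi = \overline{\Phi}$, so $X\circ I - X$ is a constant vector. Composition with $I$ changes its sign, whence it is zero. The remaining claims hold because $M \to M/\langle I\rangle$ is an isometric double cover whose deck transformation reverses orientation.
\end{proof}

For Problem~\ref{pr:main} we need data for which all zeros and poles of $g$ are ends. By (R), the differential $\varphi$ then has no zeros on $M$. This rules out the usual way of solving \eqref{eq:periods}, which is to introduce zeros and adjust their position. Instead we will make the period problem local.

\begin{lemma}
\label{lem:PFD}
Let $\omega$ and $\tilde\omega$ be rational differentials in the variable $z$ such that
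\begin{equation}
\label{eq:critical}
\Res_\beta \omega + \overline{\Res_\beta \tilde\omega} = 0
\qquad\text{for all } \beta \in \C.
\end{equation}
Then $\int_\gamma\omega = \overline{\int_\gamma\tilde\omega}$ for every closed curve $\gamma$ in $\C$ that avoids their poles.
\end{lemma}

\begin{proof}
Partial fraction decomposition gives
\begin{equation}
\label{eq:PFD}
\omega = \dd f + \sum_\beta (\Res_\beta\omega)\,\frac{\dd z}{z-\beta}
\end{equation}
with a rational function $f$. Hence $\int_\gamma\omega = 2\pi\ii\sum_\beta \nu_\beta\Res_\beta\omega$, where the integer $\nu_\beta$ is the winding number of $\gamma$ about $\beta$. The same formula holds for $\tilde\omega$, and the claim follows.
\end{proof}

The critical equation of \cite[Section~4]{schroecker22} says that the derivative of the curve has no residue at $\beta$. Equation~\eqref{eq:critical} is its counterpart when only the real part of the curve has to close up, and we use the same name for it. The decomposition \eqref{eq:PFD} need not exist in higher genus, which motivates a definition.

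\begin{definition}
\label{def:split}
A meromorphic differential on $\Mb$ \emph{splits} if it equals $\dd f + \eta$, where $f$ is a meromorphic function on $\Mb$ and $\eta$ is a meromorphic differential with at most simple poles.
\end{definition}

The differentials that split form a vector space. By \eqref{eq:PFD}, it contains the pull-back of any rational differential under any non-constant meromorphic function on $\Mb$.

\section{Main Results}
\label{sec:main-results}

We first solve Problem~\ref{pr:main} with differentials that split. Then we show that such differentials never give three omitted values in $\R^3$, and finally we turn to $\R^4$. All lemmas stated here are proved in Section~\ref{sec:proofs}.

\subsection{Nonorientable Surfaces}
\label{sec:nonorientable}

Fix an even integer $k \ge 2$ and put $\ell \coloneqq k^2+1$. Note that $\ell$ is odd. Let $\Mb_k$ be the compact Riemann surface of the algebraic curve in the variables $(z,u)$ given by
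\begin{equation}
\label{eq:curve}
u^2 = \frac{t-k}{t+k},
\qquad\text{where}\qquad
t \coloneqq \frac{1+z^{4k}}{1-z^{4k}}.
\end{equation}
The function $y \coloneqq (t+k)u$ satisfies $y^2 = t^2-k^2$. We define
\begin{equation}
\label{eq:data}
g \coloneqq z^{\ell^2}u^{\ell},
\qquad
\varphi \coloneqq \ii\,(t^2-1)\,y^{\ell-4}\,\dd t,
\qquad
I(z,u) \coloneqq \Bigl(\frac{1}{\overline z},\,-\frac{1}{\overline u}\Bigr),
\end{equation}
and $\Phi$ by \eqref{eq:Phi} with $\omega = \varphi/g$. The set of ends is $E_k \coloneqq t^{-1}(\{\pm1,\pm k,\infty\})$, and $M_k \coloneqq \Mb_k\setminus E_k$.

\begin{lemma}
\label{lem:curve}
The surface $\Mb_k$ is connected of genus $4k-1$, and $E_k$ consists of $16k+4$ points. The map $I$ is an antiholomorphic involution of $\Mb_k$ without fixed points. It preserves $E_k$ and satisfies \eqref{eq:I}.
\end{lemma}

\begin{lemma}
\label{lem:regular}
The function $g$ has degree $2(k^2+1)(k+1)^2$, and all its zeros and poles lie in $E_k$. Moreover, $\Phi$ satisfies (R) and (C).
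\end{lemma}

The genus of $\Mb_k$ is at least seven and \eqref{eq:data} contains no continuous parameter. The next two lemmas explain why the periods close nonetheless. The first one says that the handles of $\Mb_k$ do not contribute.

\begin{lemma}
\label{lem:rational}
We have $\varphi = \ii k^{-2}\,\dd\bigl(t\,y^{\ell-2}\bigr)$. The differentials
\begin{equation}
\label{eq:omega}
\omega = \ii\,z^{-\ell^2}(t^2-1)\frac{(t+k)^{\ell-2}}{(t-k)^2}\,\dd t,
\qquad
\tilde\omega = \ii\,z^{\ell^2}(t^2-1)\frac{(t-k)^{\ell-2}}{(t+k)^2}\,\dd t
\end{equation}
are pull-backs of rational differentials in the variable $z$.
\end{lemma}

\begin{lemma}
\label{lem:critical}
The rational differentials \eqref{eq:omega} satisfy the critical equations \eqref{eq:critical}.
\end{lemma}

\begin{theorem}
\label{th:nonorientable}
For every even $k \ge 2$, the data \eqref{eq:data} define a complete nonorientable minimal surface in $\R^3$ whose Gauss map omits exactly one point of $\RP^2$. Its total curvature is
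\begin{equation*}
-4\pi(k^2+1)(k+1)^2,
\end{equation*}
and it is homeomorphic to the connected sum of $4k$ projective planes with $8k+2$ points removed. Consequently, the maximal number of points omitted by the Gauss map of a complete nonorientable minimal surface of finite total curvature in $\R^3$ is one.
\end{theorem}

\begin{proof}
Conditions (R) and (C) hold by Lemma~\ref{lem:regular}. Let $\gamma$ be a closed curve in $M_k$. By Lemma~\ref{lem:rational} we have $\int_\gamma\varphi = 0$, and the integrals of $\omega$ and $\tilde\omega$ can be computed along the closed curve $z\circ\gamma$. This curve lies in $\C$ and avoids the poles of \eqref{eq:omega}. Lemmas~\ref{lem:critical} and \ref{lem:PFD} now give \eqref{eq:periods}, so (P) holds as well.

By Lemmas~\ref{lem:curve} and \ref{lem:meeks} we obtain a complete minimal immersion of the nonorientable surface $M_k/\langle I\rangle$. Its total curvature $-2\pi\deg g$ has the stated value. The closed surface $\Mb_k/\langle I\rangle$ has Euler characteristic $2-4k$, and $E_k$ projects to $8k+2$ points.

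Since $g$ has no zeros or poles on $M_k$, the vertical direction is omitted. If a second direction were omitted, then $g$ would omit four values on $M_k$. This is excluded by Osserman's theorem that the Gauss map of a complete non-flat oriented minimal surface of finite total curvature omits at most three values \cite[Theorem~3.3]{osserman64}. The same argument gives the upper bound one for every nonorientable surface in question.
\end{proof}

\begin{remark}
\label{rem:ansatz}
Let us explain where \eqref{eq:data} comes from. For an odd integer $\ell\ge5$ and real numbers $k>1$ and $\mu$, consider the multivalued data
\begin{equation*}
g = \Bigl(\frac{t-1}{t+1}\Bigr)^{\mu}\Bigl(\frac{t-k}{t+k}\Bigr)^{\ell/2},
\qquad
\varphi = \ii\,(t^2-1)(t^2-k^2)^{(\ell-4)/2}\,\dd t.
\end{equation*}
The residue of $\varphi$ at $t=\infty$ vanishes if $\ell = k^2+1$. The residue of $\varphi/g$ at $t=k$ vanishes if
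\begin{equation*}
\frac{\ell-2}{2k} + \frac{2(k-\mu)}{k^2-1} = 0.
\end{equation*}
This equation is linear in the exponent $\mu$ and gives $\mu = \ell^2/(4k)$. For $g$ to be single-valued on a finite cover, $\mu$ has to be rational. This is the case when the even number $\ell-1$ is a square.
\end{remark}

\begin{example}
\label{ex:k2}
For $k=2$ the curve is $u^2 = (3z^8-1)/(3-z^8)$, and the data are
\begin{equation*}
g = z^{25}u^5,
\qquad
\omega = \frac{64\,\ii\,(3-z^8)^3}{z^{10}\,(3z^8-1)^2\,(1-z^8)^5}\,\dd z.
\end{equation*}
The critical equation at the roots of $3z^8-1$ reduces to $3^2+4^2=5^2$. The nonorientable surface has genus $8$, it has $18$ ends, and its total curvature is $-180\pi$. On the double cover, which has genus $7$, the differential $\Phi$ has four poles of order $10$, sixteen of order $3$, and sixteen of order $5$. This agrees with the formula of Jorge and Meeks \cite{jorge83}:
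\begin{equation*}
2\deg g = 180 = (2\cdot7-2) + 4\cdot10 + 16\cdot3 + 16\cdot5.
\end{equation*}
\end{example}

\subsection{Orientable Surfaces}
\label{sec:orientable}

By Lemma~\ref{lem:rational}, all components of $\Phi$ split in the above construction. One might hope to refute Osserman's conjecture by a more elaborate choice of exponents. We now show that this is impossible.

Consider a complete non-flat oriented minimal surface of finite total curvature in $\R^3$ whose Gauss map omits three distinct points of the sphere. After a rotation, the plane through these points is horizontal. Then $g$ omits three distinct values $a_1$, $a_2$, $a_3$ with
\begin{equation}
\label{eq:circle}
|a_1| = |a_2| = |a_3| = r, \qquad 0<r<\infty.
\end{equation}
Let $P(w) \coloneqq (w-a_1)(w-a_2)(w-a_3)$ and $E_0 \coloneqq g^{-1}(\{a_1,a_2,a_3\}) \subset \Mb$. The set $E_0$ is non-empty and consists of ends. For $p\in\Mb$, let $m_p\ge1$ be the local degree of $g$ and $n_p$ the pole order of $\Phi$. Thus $n_p=0$ on $M$ and $n_p\ge2$ on $E$. We will test a splitting of $\varphi$ against the differential
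\begin{equation}
\label{eq:psi}
\psi \coloneqq \frac{(\dd g)^2}{P(g)^2\,\omega}.
\end{equation}

\begin{lemma}
\label{lem:psi}
The differential $\psi$ is holomorphic on $\Mb$. Its order at $p$ equals $n_p-2$ if $p\in E_0$, and $n_p+2m_p-2$ otherwise.
\end{lemma}

\begin{lemma}
\label{lem:phase}
For $j\in\{1,2,3\}$, the number $a_1a_2a_3\cdot a_j/P'(a_j)^2$ is real and positive.
\end{lemma}

\begin{theorem}
\label{th:orientable}
Suppose that the Gauss map of a complete non-flat oriented minimal surface of finite total curvature in $\R^3$ omits three points of the sphere. Let $v$ be a unit normal of the plane through these points. Then the differential $v_1\Phi_1+v_2\Phi_2+v_3\Phi_3$ does not split.
\end{theorem}

\begin{proof}
After the above rotation, the differential in question is $\pm\varphi$. Assume that $\varphi = \dd f+\eta$ as in Definition~\ref{def:split}. Since $\dd f$ cannot have a simple pole, $f$ is holomorphic on $M$. At an end $p$ it has a pole of order at most $n_p-1$. By Lemma~\ref{lem:psi}, the differential $f\psi$ is therefore holomorphic outside $E_0$.

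Let $p\in E_0$ with $g(p)=a_j$, and let $s$ be a local coordinate centered at $p$. Because $a_j\ne0,\infty$, we have $\varphi = (c\,s^{-n_p}+\cdots)\,\dd s$ with $c\neq0$. As $n_p\ge2$, the leading term of $\varphi$ is that of $\dd f$. Hence
\begin{equation*}
f = -\frac{c}{n_p-1}\,s^{1-n_p}+\cdots,
\qquad
\varphi\,\psi = \frac{g\,(\dd g)^2}{P(g)^2}
= \Bigl(\frac{a_j\,m_p^2}{P'(a_j)^2}\,s^{-2}+\cdots\Bigr)(\dd s)^2.
\end{equation*}
It follows that $f\psi$ has a simple pole at $p$ with
\begin{equation*}
\Res_p(f\psi) = -\frac{m_p^2}{n_p-1}\cdot\frac{a_j}{P'(a_j)^2}.
\end{equation*}
By Lemma~\ref{lem:phase}, all these residues are negative multiples of $1/(a_1a_2a_3)$. Their sum over the non-empty set $E_0$ is not zero, in contradiction to the residue theorem.
\end{proof}

\begin{corollary}
\label{cor:flux}
Consider a complete non-flat oriented minimal surface of finite total curvature in $\R^3$. If all components of $\Phi$ split, and in particular if the flux vanishes, then the Gauss map omits at most two values. This bound is sharp.
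\end{corollary}

\begin{proof}
The bound follows from Theorem~\ref{th:orientable}. If the flux vanishes, all periods of $\Phi$ are zero, so its components are differentials of meromorphic functions. Richmond's surface, given by $g=z^2$ and $\omega = z^{-2}\,\dd z$ on $\C\setminus\{0\}$, has vanishing flux and omits $0$ and $\infty$.
\end{proof}

\subsection{Surfaces in Four-Space}
\label{sec:R4}

The Gauss map of an oriented minimal surface in $\R^4$ is a pair $(g_1,g_2)$ of meromorphic functions, and \eqref{eq:Phi} is replaced by
\begin{equation}
\label{eq:Phi4}
\Phi = \tfrac12\bigl(1+g_1g_2,\ \ii(1-g_1g_2),\ g_1-g_2,\ -\ii(g_1+g_2)\bigr)\,\omega,
\end{equation}
see \cite[Section~2]{kawakami09}. Condition (P) now reads
\begin{equation}
\label{eq:periods4}
\int_\gamma g_1g_2\,\omega = -\overline{\int_\gamma\omega},
\qquad
\int_\gamma g_2\,\omega = \overline{\int_\gamma g_1\omega}.
\end{equation}
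If the surface is complete of finite total curvature and both $g_1$ and $g_2$ omit more than three values, then it is a plane \cite[Theorem~6.10]{hoffman80}. To see that three cannot be lowered, let $\Mb$ be the torus $y^2=x-x^3$, let $E$ consist of the four points with $x\in\{0,\pm1,\infty\}$, and put
\begin{equation}
\label{eq:data4}
g_1 \coloneqq \frac{1+x^2}{1-x^2},
\qquad
g_2 \coloneqq c\,\frac{1+x^2}{x},
\qquad
\omega \coloneqq \frac{\dd x}{y},
\end{equation}
where $c \coloneqq J_0/(4J_1)$ and $J_m \coloneqq \int_0^1 x^m(x-x^3)^{-1/2}\,\dd x>0$. Again we begin by separating exact terms.

\begin{lemma}
\label{lem:R4}
The data \eqref{eq:data4} satisfy
\begin{equation*}
g_1\omega = 2\,\dd\Bigl(\frac{x}{y}\Bigr),
\qquad
g_2\omega = 2c\,\dd\Bigl(\frac{x^2-1}{y}\Bigr),
\qquad
g_1g_2\,\omega = c\,\dd\Bigl(\frac{6x^2-2}{y}\Bigr)-4c\,x\omega.
\end{equation*}
\end{lemma}

One period condition remains. We solve it by the symmetry of the square torus, as Chen and Gackstatter \cite{chen82} did for their surface in $\R^3$.

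\begin{theorem}
\label{th:R4}
The data \eqref{eq:data4} define a complete minimal surface of finite total curvature in $\R^4$, of genus one and with four ends, for which both $g_1$ and $g_2$ omit exactly three values.
\end{theorem}

\begin{proof}
The differential $\omega$ has no zeros or poles on $\Mb$. The poles of $g_1$ lie at $x=\pm1$ and those of $g_2$ at $x=0,\infty$. This gives (R) and (C). The second equation in \eqref{eq:periods4} holds because both sides vanish by Lemma~\ref{lem:R4}.

The differential $x\omega$ has only one pole and hence no residue. By Lemma~\ref{lem:R4}, it is thus enough to check the first equation in \eqref{eq:periods4} on a homology basis of $\Mb$, with $g_1g_2\omega$ replaced by $-4c\,x\omega$. Such a basis consists of the cycle $\gamma_1$ over the interval $[0,1]$ and its image $\gamma_2$ under $(x,y)\mapsto(-x,\ii y)$. With suitable orientation of $\gamma_1$,
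\begin{equation*}
\int_{\gamma_1}\omega = 2J_0,\qquad
\int_{\gamma_2}\omega = 2\ii J_0,\qquad
\int_{\gamma_1}x\omega = 2J_1,\qquad
\int_{\gamma_2}x\omega = -2\ii J_1.
\end{equation*}
Since $4cJ_1=J_0$, condition (P) follows. Finally,
\begin{equation*}
g_1^{-1}(\{1,-1,\infty\}) = E = g_2^{-1}(\{2c,-2c,\infty\}),
\end{equation*}
so each of the two functions omits precisely three values on $\Mb\setminus E$.
\end{proof}

\section{Proofs of Lemmas}
\label{sec:proofs}

The proofs for Section~\ref{sec:nonorientable} rest on a description of local coordinates on $\Mb_k$. By \eqref{eq:curve},
\begin{equation}
\label{eq:dz}
z^{4k} = \frac{t-1}{t+1},
\qquad
\frac{\dd z}{z} = \frac{\dd t}{2k(t^2-1)}.
\end{equation}
Thus $z\mapsto t$ has degree $4k$ and is ramified only at $z=0$, where $t=1$, and at $z=\infty$, where $t=-1$. As $k\neq\pm1$, the function $(t-k)/(t+k)$ has $4k$ simple zeros and $4k$ simple poles on the $z$-sphere. Hence $\Mb_k$ is the connected double cover of the $z$-sphere branched at these $8k$ points. This yields the following table.
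\begin{center}
\begin{tabular}{l|ccccc}
value of $t$ & $1$ & $-1$ & $k$ & $-k$ & $\infty$\\
\hline
number of points on $\Mb_k$ & $2$ & $2$ & $4k$ & $4k$ & $8k$\\
centered local coordinate & $z$ & $1/z$ & $u$ & $1/u$ & $1/t$
\end{tabular}
\end{center}
At each point of $M_k$, the function $t$ is a local coordinate, and $z$, $u$, $y$, $t^2-1$ are finite and non-zero.

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
A double cover of the sphere with $8k$ branch points has genus $4k-1$. The number of ends is read from the table.

The substitution $z\mapsto1/\overline z$ sends $t$ to $-\overline t$, and hence $(t-k)/(t+k)$ to the reciprocal of its conjugate. Therefore $I$ preserves the curve \eqref{eq:curve} and the set $E_k$. It is an antiholomorphic involution, and it has no fixed point because $u\mapsto-1/\overline u$ has none on the Riemann sphere. Since $\ell$ is odd, $g\circ I=-1/\overline g$. Moreover,
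\begin{equation*}
y\circ I = \frac{\overline t-k}{\overline u} = (\overline t+k)\,\overline u = \overline y,
\end{equation*}
so that $I^*\varphi = -\ii\,(\overline t^{\,2}-1)\,\overline y^{\,\ell-4}\,\dd\overline t = \overline\varphi$.
\end{proof}

\begin{proof}[Proof of Lemmas~\ref{lem:regular} and \ref{lem:rational}]
From $y\,\dd y=t\,\dd t$ and $\ell-2=k^2-1$ we obtain
\begin{equation*}
\dd\bigl(t\,y^{\ell-2}\bigr)
= \bigl(y^2+(k^2-1)t^2\bigr)y^{\ell-4}\,\dd t
= k^2(t^2-1)\,y^{\ell-4}\,\dd t,
\end{equation*}
which is the formula for $\varphi$. Substituting $y=(t+k)u$ in \eqref{eq:data} gives
\begin{equation*}
\omega = \ii\,z^{-\ell^2}(t^2-1)(t+k)^{\ell-4}u^{-4}\,\dd t,
\qquad
\tilde\omega = \ii\,z^{\ell^2}(t^2-1)(t+k)^{\ell-4}u^{2\ell-4}\,\dd t.
\end{equation*}
Only even powers of $u$ occur, and \eqref{eq:curve} turns these expressions into \eqref{eq:omega}. This proves Lemma~\ref{lem:rational}.

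On $M_k$, both $g$ and $\varphi/\dd t$ are finite and non-zero, so (R) holds. By the table, the zeros of $g$ are two points of order $\ell^2$ over $t=1$ and $4k$ points of order $\ell$ over $t=k$. Hence $\deg g = 2\ell(\ell+2k)=2(k^2+1)(k+1)^2$.

It remains to verify (C).
\begin{itemize}
\item Over $t=\infty$ the quotient $y/t$ equals $\pm1$, so $\varphi$ has a pole of order $\ell$.
\item Over $t=k$ the orders of $t-k$ and $\dd t$ are $2$ and $1$, so $\omega$ has a pole of order $3$.
\item Over $t=1$ the orders of $t-1$ and $\dd t$ are $4k$ and $4k-1$, so $\omega$ has order $8k-1-\ell^2$. This is negative because $\ell^2>k^4\ge8k$.
\end{itemize}
The ends over $t=-k$ and $t=-1$ are the images under $I$ of those over $t=k$ and $t=1$. They are poles as well, since $I^*\Phi=\overline\Phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
We work on the $z$-sphere and write $\sigma(z)\coloneqq1/\overline z$. Equation~\eqref{eq:I} implies $\tilde\omega=-\overline{\sigma^*\omega}$. If $s$ is a local coordinate centered at $\sigma(\beta)$, then $\overline{s\circ\sigma}$ is a local coordinate centered at $\beta$. Comparing Laurent series in these coordinates, we find $\Res_\beta\tilde\omega=-\overline{\Res_{\sigma(\beta)}\omega}$. Thus \eqref{eq:critical} is equivalent to
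\begin{equation*}
\Res_\beta\omega=\Res_{\sigma(\beta)}\omega.
\end{equation*}
This is trivially true if $|\beta|=1$, which includes all points with $t=\infty$. It now suffices to show that $\omega$ has no residues off the unit circle. By \eqref{eq:omega}, its only poles there are $z=0$ and the points with $t=k$.

Since $t$ is an even function of $z$ and $\ell^2$ is odd, $\omega/\dd z$ is an even function of $z$. Hence the residue at $z=0$ vanishes.

At a point with $t=k$ we use $t$ as local coordinate and write
\begin{equation*}
\omega=\frac{h(t)\,\dd t}{(t-k)^2},
\qquad
h=\ii\,z^{-\ell^2}(t^2-1)(t+k)^{\ell-2}.
\end{equation*}
The function $h$ is holomorphic and non-zero at this point, and the residue equals $h'(k)$. By \eqref{eq:dz},
\begin{equation*}
\frac{h'(k)}{h(k)}
= -\frac{\ell^2}{2k(k^2-1)}+\frac{2k}{k^2-1}+\frac{k^2-1}{2k}
= \frac{(2k)^2+(k^2-1)^2-(k^2+1)^2}{2k(k^2-1)}
= 0. \qedhere
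\end{equation*}
\end{proof}

The remaining lemmas do not depend on the curve \eqref{eq:curve}.

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
If $g(p)$ is finite, the vector in front of $\omega$ in \eqref{eq:Phi} is finite and non-zero at $p$. Hence $\ord_p\omega=-n_p$, while $\ord_p\dd g=m_p-1$. The order of $P(g)$ is $m_p$ if $p\in E_0$ and zero otherwise. By \eqref{eq:psi}, the order of $\psi$ is $n_p-2$ in the first case and $n_p+2m_p-2$ in the second.

If $g(p)=\infty$, the orders of $\omega$, $\dd g$, and $P(g)$ are $2m_p-n_p$, $-m_p-1$, and $-3m_p$, respectively. Therefore
\begin{equation*}
\ord_p\psi=-2m_p-2+6m_p-(2m_p-n_p)=n_p+2m_p-2.
\end{equation*}
All these orders are non-negative, because $m_p\ge1$ everywhere and $n_p\ge2$ on $E_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
By \eqref{eq:circle} we have $\overline{a_j}=r^2/a_j$, whence
\begin{equation*}
(a_i-a_j)^2=-r^{-2}\,a_ia_j\,|a_i-a_j|^2.
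\end{equation*}
Multiplying these identities for the two indices $i\ne j$ gives
\begin{equation*}
P'(a_j)^2=r^{-4}\,a_1a_2a_3\,a_j\,|P'(a_j)|^2.
\end{equation*}
The number in question thus equals $r^4/|P'(a_j)|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R4}]
On the curve $y^2=x-x^3$, every polynomial $q(x)$ satisfies
\begin{equation*}
\dd\Bigl(\frac{q}{y}\Bigr)=\bigl(2q'(x)(x-x^3)-q(x)(1-3x^2)\bigr)\,\frac{\omega}{2y^2}.
\end{equation*}
For $q=x$, $q=x^2-1$, and $q=6x^2-2$, the bracket equals
\begin{equation*}
x(1+x^2),\qquad (1-x^2)(1+x^2),\qquad\text{and}\qquad 2(1+x^2)^2+8xy^2,
\end{equation*}
respectively. The three identities follow from $y^2=x(1-x^2)$ and $g_1g_2=c(1+x^2)^2/y^2$.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have shown that the classical bounds on omitted values under finite total curvature are attained in two settings: one omitted direction for nonorientable surfaces in $\R^3$, and three omitted values for both components of the Gauss map in $\R^4$. In the nonorientable case, partial fraction decomposition reduces a period problem of arbitrarily large genus to two critical equations, which are solved by the choice of exponents.

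Our nonorientable surfaces have genus $8, 16, 24, \ldots$ We do not know the smallest possible genus or absolute total curvature. In particular, it would be interesting to decide whether a punctured projective plane can omit a normal direction. The approach of Remark~\ref{rem:ansatz} extends to data with more roots, but the critical equations then lead to harder Diophantine problems.

Osserman's conjecture for oriented surfaces in $\R^3$ is not settled by our results when the flux is non-zero. By Theorem~\ref{th:orientable}, a counterexample must have flux with a non-zero component normal to the plane of the omitted points. Moreover, its Weierstrass differentials cannot all be sums of pull-backs of rational differentials. A natural next step is to pair the differential \eqref{eq:psi} with the flux through Riemann's bilinear relations, and to look for a restriction on the resulting period term.

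\begin{thebibliography}{99}

\bibitem{alarcon26}
A.~Alarcón, F.~J. López, Complete non-orientable minimal surfaces of finite total curvature: Approximation and interpolation, arXiv:2610.08163 (2026).

\bibitem{chen82}
C.~C. Chen, F.~Gackstatter, Elliptische und hyperelliptische Funktionen und vollständige Minimalflächen vom Enneperschen Typ, Math. Ann. 259 (1982) 359--369.

\bibitem{chern67}
S.-S. Chern, R.~Osserman, Complete minimal surfaces in Euclidean $n$-space, J. Analyse Math. 19 (1967) 15--34.

\bibitem{fang93}
Y.~Fang, On the Gauss map of complete minimal surfaces with finite total curvature, Indiana Univ. Math. J. 42 (1993) 1389--1411.

\bibitem{fujimoto88}
H.~Fujimoto, On the number of exceptional values of the Gauss maps of minimal surfaces, J. Math. Soc. Japan 40 (1988) 235--247.

\bibitem{hoffman80}
D.~A. Hoffman, R.~Osserman, The geometry of the generalized Gauss map, Mem. Amer. Math. Soc. 28, no.~236 (1980).

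\bibitem{jorge83}
L.~P. Jorge, W.~H. Meeks~III, The topology of complete minimal surfaces of finite total Gaussian curvature, Topology 22 (1983) 203--221.

\bibitem{jorge16}
L.~P. Jorge, F.~Mercuri, The Gauss map of a complete minimal surface with finite total curvature, arXiv:1607.07492 (2016).

\bibitem{kawakami09}
Y.~Kawakami, The Gauss map of pseudo-algebraic minimal surfaces in $\R^4$, Math. Nachr. 282 (2009) 211--218; arXiv:math/0603320.

\bibitem{kkm08}
Y.~Kawakami, R.~Kobayashi, R.~Miyaoka, The Gauss map of pseudo-algebraic minimal surfaces, Forum Math. 20 (2008) 1055--1069.

\bibitem{kawakami23}
Y.~Kawakami, M.~Watanabe, The Gauss images of complete minimal surfaces of genus zero of finite total curvature, arXiv:2309.06846 (2023).

\bibitem{lopez93}
F.~J. López, A complete minimal Klein bottle in $\R^3$, Duke Math. J. 71 (1993) 23--30.

\bibitem{lopez00}
F.~J. López, F.~Martín, A note on the Gauss map of complete nonorientable minimal surfaces, Pacific J. Math. 194 (2000) 129--136; arXiv:math/9812131.

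\bibitem{matsumoto26}
J.~Matsumoto, Complete minimal surfaces of finite total curvature on punctured spheres with totally ramified value number greater than $2$, arXiv:2602.07551 (2026).

\bibitem{meeks81}
W.~H. Meeks~III, The classification of complete minimal surfaces in $\R^3$ with total curvature greater than $-8\pi$, Duke Math. J. 48 (1981) 523--535.

\bibitem{miyaoka94}
R.~Miyaoka, K.~Sato, On complete minimal surfaces whose Gauss map misses two directions, Arch. Math. 63 (1994) 565--576.

\bibitem{oliveira86}
M.~E. G.~G. de~Oliveira, Some new examples of nonorientable minimal surfaces, Proc. Amer. Math. Soc. 98 (1986) 629--636.

\bibitem{osserman64}
R.~Osserman, Global properties of minimal surfaces in $E^3$ and $E^n$, Ann. of Math. (2) 80 (1964) 340--364.

\bibitem{osserman86}
R.~Osserman, A Survey of Minimal Surfaces, 2nd ed., Dover, New York, 1986.

\bibitem{schroecker22}
H.-P. Schröcker, Z.~Šír, Partial fraction decomposition for rational Pythagorean hodograph curves, arXiv:2210.13177 (2022).

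\bibitem{weitsman87}
A.~Weitsman, F.~Xavier, Some function theoretic properties of the Gauss map for hyperbolic complete minimal surfaces, Michigan Math. J. 34 (1987) 275--283.

\end{thebibliography}

\end{document}
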